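# Statistics of a noisy soliton under filter and modulator control: exact exponents from the field equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the joint distribution of energy and timing, and the probability of loss, for a soliton of the noisy nonlinear Schrödinger equation held by weak filters and modulators. For control strength $\epsilon$ and noise intensity $D$ the exponents are of order $\epsilon^3/D$. We derive them from the field equation, with matching upper and lower bounds. They differ at leading order from those of the existing instanton theory, because the control deforms the soliton and the deformation produces a force which that theory omits. We compute this force exactly and prove that the rest of the continuous spectrum is negligible. For weak amplitude modulation the exponents are found in closed form. They are smaller than the first-order ones by the factor $\pi^2/(21-2\pi^2)\approx7.83$.

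---

A localized nonlinear wave has a few soft degrees of freedom and infinitely many stiff ones. Its statistics are usually computed by keeping only the former. Such calculations matter most in fiber optics, where transmission errors are too rare for direct simulation. Amplifier noise makes the arrival time of a soliton wander [1], and filters combined with synchronous modulators confine this wandering [2]. Falkovich, Kolokolov, Lebedev and Turitsyn [3] found the non-Gaussian joint distribution of energy and timing by applying the saddle-point method to the equations for the soliton parameters. For a line with filters and amplitude modulators they expressed the exponents through a reduced action and discovered loss of the signal by collapse. That approach was developed in [4]. The Fokker–Planck [5] and importance-sampling [6] methods also build on soliton perturbation theory. For the field equation itself, Debussche and Gautier [7] proved upper and lower bounds of the same order in a line without control.

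Here we determine the exponents of the controlled line from the field equation, and show that the reduced action of [3] does not give them. The reason is a matter of counting. A frequency shift of order $\epsilon$ suffices to displace the pulse against the modulator, and the filter damps this shift with a force of order $\epsilon^2$. Second-order forces therefore enter at leading order. It is known that filtering chirps a soliton [8], and chirp is retained in trial-function models of mode-locked lasers [9]. To our knowledge, neither the exact force nor its effect on the error probability has been obtained before.

The propagation equation is
$$
\partial_t\Psi=i(\partial_x^2\Psi+2|\Psi|^2\Psi)+\epsilon(a+b\,\partial_x^2-c\,x^2)\Psi-i\epsilon^2d\,x^2\Psi+\xi ,\tag{1}
$$
where $t$ is distance and $x$ is retarded time. The positive constants $\epsilon a,\epsilon b,\epsilon c$ are the gain, filtering and amplitude modulation, called $\epsilon_1,\epsilon_2,\epsilon_3$ in [3]. The constant $d\ge0$ allows for a phase modulator as well. All comparisons with [3] refer to $d=0$.

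We write $\langle f,g\rangle=\mathrm{Re}\int f\bar g$ and denote the $L^2$ norm by $\|\cdot\|$. As in [7], the noise is regularized in $x$. We take the finite sum $\xi=\sqrt{D/2}\sum_j\varphi_j\dot W_j$, with independent real Brownian motions $W_j$ and Schwartz functions $\varphi_j$ such that $\sum_j\langle\varphi_j,\psi\rangle^2\le\|\psi\|^2$. All limits are taken with
$$
\epsilon\to0,\qquad \theta\equiv D/\epsilon^3\to0,\qquad 
\sum_j\langle\varphi_j,\psi\rangle^2\to\|\psi\|^2\ \ (\psi\in L^2),\qquad 
\theta\sum_j\|\varphi_j\|_{H^1}^2=O(1).\tag{2}
$$
Thus the noise tends to white noise of intensity $D$, in the regime $D\ll\epsilon^3$ of [3]. For example, one may excite the first $n$ complex Hermite modes, with $n\to\infty$ and $\theta n^2$ bounded. By the usual energy estimates, a solution with Schwartz data remains a Schwartz function while its $H^1$ norm is bounded.

Let $S=\operatorname{sech}z$ and $\Lambda w=(zw)_z$. We write the field as
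$$
\Psi=\eta\,e^{i\Theta}[S(z)+v(z)],\qquad z=\eta(x-y),\qquad\Theta=\alpha+\beta(x-y),
$$
where $v$ belongs to the space $\mathcal H$ of $H^1$ functions orthogonal to $S,\ zS,\ i\Lambda S,\ iS_z$. By the implicit function theorem, these conditions define $\eta,y,\alpha,\beta$ as smooth functions of $\Psi\in L^2$ near the solitons. We follow the parameters while $\|v\|_{H^1}<\epsilon^{1/2}$, and any event that refers to them includes this requirement. The observables at distance $T$ are the energy $Q=\|\Psi\|^2/2=\eta(1+\|v\|^2/2)$ and the position $Y=y$.

Put $\beta=\epsilon p$ and $u=(\eta,y,p)$. A prime denotes the derivative with respect to $s=\epsilon t$. Define
$$
\gamma=\frac{4b\eta^2}{3},\qquad \mu=\frac{\pi^2c}{3\eta^2},\qquad g=a-\frac{\gamma+\mu}{4}-cy^2,\qquad 
\nu=\frac{21-2\pi^2}{\pi^2}+\frac{9d}{\pi^2bc}.
$$
The product $\gamma\mu=4\pi^2bc/9$ is constant, and $\nu\approx0.128$ for $d=0$. We shall show that the correct reduced equations are
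$$
\eta'=2\eta g,\qquad y'=2p-\mu y,\qquad p'=-\gamma p+\Xi\,y+h,\tag{3}
$$
$$
\Xi=\tfrac12(1-\nu)\gamma\mu-\tfrac12\mu^2+\mu g .\tag{4}
$$
Here $h$ is the fluctuating force, and its action is
$$
I=\int\frac{3h^2}{2\eta}\,ds .\tag{5}
$$
On the scale $\epsilon^3/D$, the theory of [3] is (3), (5) with $\Xi=0$.

In terms of $q=2p+\mu y/2$ the last two equations become linear:
$$
y'=q-\tfrac32\mu y,\qquad q'=-(\gamma-\tfrac12\mu)q+\left[(\tfrac32-\nu)\gamma\mu-\tfrac74\mu^2\right]y+2h .\tag{6}
$$
At fixed $\eta$ this is an oscillator with friction $\gamma+\mu$ and stiffness $\nu\gamma\mu+\mu^2$. The first-order stiffness is $\gamma\mu$.

We assume $9a^2>\pi^2bc$. Then $\gamma+\mu=4a$ has two roots $\eta_u<\eta_s$, with corresponding values $\mu_u>\mu_s$, and $u_s=(\eta_s,0,0)$ is a linearly stable equilibrium. The launched signal is $\Psi(0,x)=\eta_s\operatorname{sech}\eta_sx$.

The notation $\mathcal P\asymp e^{-F/\theta}$ will mean two bounds: $\limsup\theta\ln\mathcal P(\mathcal C)\le-\inf_{\mathcal C}F$ for closed sets $\mathcal C$, and $\liminf\theta\ln\mathcal P(\mathcal G)\ge-\inf_{\mathcal G}F$ for open sets $\mathcal G$. Fix $Q_0\in(0,\eta_u)$, and let $t_c$ be the first distance at which the energy falls to $Q_0$.

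**Theorem 1.** *Let $T=s/\epsilon$. On the event $t_c>T$ and in the region $Q>\eta_u$, the solution of (1) obeys*
$$
\mathcal P(Q,Y)\asymp\exp[-(\epsilon^3/D)F_s(Q,Y)] ,
$$
*where $F_s$ is the least action (5) of a path (3) that leads from $u_s$ to $\eta=Q,\ y=Y$ over the interval $[0,s]$. Moreover, the upper and lower limits of $\theta\ln\mathrm{Prob}(t_c\le s/\epsilon)$ both tend to $-F_{\rm col}$ as $s\to\infty$. Here $F_{\rm col}$ is the infimum of the action over paths from $u_s$ into $\{\eta<\eta_u\}$.*

The second result covers exponentially long lines. Let $V(u)$ be the infimum of the action over paths that leave $u_s$ at $s=-\infty$ and end at $u$. Let $\mathcal O$ be a bounded open neighborhood of $u_s$ whose closure lies in the basin of $u_s$ for $h=0$. Denote by $t_{\mathcal O}$ the distance at which $u$ leaves $\mathcal O$ or can no longer be followed. Let $V_-$ be the infimum of $V$ on $\partial\mathcal O$, and $V_+$ its infimum outside $\overline{\mathcal O}$.

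**Theorem 2.** *For every $\delta>0$, with probability tending to one,*
$$
V_--\delta<\theta\ln(\epsilon t_{\mathcal O})<V_++\delta .
$$
*If $\epsilon T\to\infty$ and $\limsup\theta\ln(\epsilon T)<V_-$, then on the event $t_{\mathcal O}>T$ the law of $u(T)$ obeys $\mathcal P\asymp e^{-V/\theta}$. The lower bound is asserted for open sets with $\inf V<V_-$.*

The exponents are explicit in three cases.

**Corollary.** *Keep $\nu\le1$ fixed; this includes $d=0$.*

*(i) For $Y\to0$,*
$$
\inf_{y=Y}V\sim\frac{4\pi^2abc}{3\eta_s}\left(\nu+\frac{\pi^2c}{4b\eta_s^4}\right)Y^2 .\tag{7}
$$

*(ii) For $c\to0$ at fixed $a,b$, with $\eta_0=\sqrt{3a/b}$, $0<Q<\eta_0$ and $0<X<\sqrt a$,*
$$
\inf_{\eta\le Q}V\to\frac{8\pi^2\nu}{81}b^3(\eta_0^3-Q^3),\qquad
\inf_{|y|\ge X/\sqrt c}V\to\frac{8\pi^2\nu}{81}b^3\eta_0^3\left[1-\Big(1-\frac{X^2}{a}\Big)^{3/2}\right].\tag{8}
$$
*The first expression is also the limiting exponent of the distance at which the energy first drops to $Q$.*

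*(iii) For $a\downarrow\pi\sqrt{bc}/3$ at fixed $b,c$,*
$$
F_{\rm col}\sim(1+\nu)^2\,\frac{3a^3}{c\,\eta_s}\sqrt{a^2-\pi^2bc/9}.\tag{9}
$$

The same calculations with $\Xi=0$ replace the bracket in (7), the factor $\nu$ in (8), and the factor $(1+\nu)^2$ in (9) by unity. First-order theory thus errs in both directions. Near the existence threshold the true collapse exponent is $27\%$ larger than predicted. For weak modulation the exponents (8) are $7.83$ times smaller: to exponential accuracy, a predicted probability $10^{-78}$ is really $10^{-10}$.

We begin the proofs by deriving the force (4), with the noise switched off. We use the modulation method of Weinstein [10] with a corrector, as is customary for slowly perturbed solitons (see, e.g., [11]). Put $w=S+v$ and
$$
L_-=1-\partial_z^2-2S^2,\quad L_+=1-\partial_z^2-6S^2,\quad Lv=L_+\mathrm{Re}\,v+iL_-\mathrm{Im}\,v,\quad\mathcal A=-iL .
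$$
Substitution into (1) gives
$$
v_t=\eta^2\mathcal Av+i\eta^2\mathcal N(v)+(\mathcal M+\epsilon\mathcal D)w,\tag{10}
$$
where
$$
\mathcal N=2S(2|v|^2+v^2)+2|v|^2v,\qquad \mathcal M=-m_1\Lambda+m_2\partial_z-im_3-im_4z,
$$
$$
\mathcal D=a+b(\eta\partial_z+i\beta)^2-(c+i\epsilon d)(y+z/\eta)^2,
$$
$$
m_1=\eta_t/\eta,\quad m_2=\eta(y_t-2\beta),\quad m_3=\alpha_t-\beta y_t+\beta^2-\eta^2,\quad m_4=\beta_t/\eta .
$$
Let $\mathcal D_0$ be $\mathcal D$ at $\beta=d=0$. The identities $L_-S=L_+S_z=0$, $L_-(zS)=-2S_z$ and $L_+\Lambda S=-2S$ show that $\mathcal A$ preserves the four orthogonality conditions.

Suppose that $u$ lies in a compact set $\mathcal K\subset\{\eta>0\}$ and that $\|v\|_{H^1}=O(\epsilon)$. Pair (10) with $S,zS,i\Lambda S,iS_z$, using $\int S\Lambda S=-\int zSS_z=1$ and $\int z^2S^2=\pi^2/6$. This gives
$$
m_1=2\epsilon g+O(\epsilon^2),\qquad m_2=-\epsilon\eta\mu y+O(\epsilon^2),\qquad m_3,\,m_4=O(\epsilon^2),\tag{11}
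$$
which are the first two equations of (3).

The remaining $O(\epsilon)$ source in (10) is cancelled by the deformation $i\epsilon f$, where the real function $f(z;\eta,y)$ solves
$$
\eta^2L_-f=2g\Lambda S+\eta\mu yS_z-\mathcal D_0S,\qquad\textstyle\int f\Lambda S=0 .\tag{12}
$$
The internal current $J=Sf_z-S_zf=S^2(f/S)_z$ obeys $J_z=-SL_-f$. Integrating, we find
$$
\eta^2J=\tfrac23b\eta^2SS_z-gzS^2+\frac{c}{\eta^2}\int_z^\infty\Big(\zeta^2-\frac{\pi^2}{12}\Big)S^2d\zeta+\frac{2cy}{\eta}\Big[\int_z^\infty\zeta S^2d\zeta-\frac{\pi^2}{12}S^2\Big].
$$
The ratio $J/S^2$ and its derivatives grow at most polynomially, so $f$ is a Schwartz function. The first three terms are odd in $z$ and the last is even. With $\int S^4=4/3$ and $\int z^4S^2=7\pi^4/120$, integration by parts yields
$$
\begin{gathered}
\int J=0,\qquad\int zJ=-\frac{2b}{3}+\frac{\pi^4c}{45\eta^4}-\frac{\pi^2g}{6\eta^2},\\
\int z^2J=\frac{\pi^4cy}{90\eta^3},\qquad\int S^2J=\frac{2cy}{\eta^3}\Big(1-\frac{\pi^2}{9}\Big).
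\end{gathered}\tag{13}
$$
Since $\int fS_z=-\frac12\int J=0$, we have $if\in\mathcal H$.

Write $v=i\epsilon f+r$. We work in the *tube* $u\in\mathcal K$, $\|r\|_{H^1}\le A\epsilon$. Constants written $C_A$, and those implied in $O(\cdot)$, may depend on $\mathcal K$ and $A$. The launched signal has $r=-i\epsilon f$, so it lies in the tube for large $A$.

Pairing (10) with $iS_z$ to the next order gives, up to $O(\epsilon^3+\epsilon\|r\|_{H^1})$,
$$
m_4=-\tfrac43\epsilon b\eta\beta-\frac{2\epsilon^2dy}{\eta}-\epsilon^2\!\int\!\left[2\eta^2SS_zf^2-2gS_z\Lambda f-\eta\mu yS_zf_z+S_z\mathcal D_0f\right].
$$
We have $2\int SS_zf^2=\int f_zL_-f$, which can be evaluated by (12). The terms with $\mu y$ then cancel. The terms with $g$ combine into $2g\int J=0$. The integral therefore reduces to
$$
\int(S_z\mathcal D_0f-f_z\mathcal D_0S)=\frac{2cy}{\eta}\int zJ+\frac{c}{\eta^2}\int z^2J+3b\eta^2\int S^2J .
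$$
For the last term we used $\int(S_zf_{zz}-f_zS_{zz})=-12\int S^2S_zf=3\int S^2J$. Inserting (13), we obtain
$$
p'=-\gamma p+\Big[\frac{2\pi^2-14}{3}bc-\frac{\mu^2}{2}+\mu g-2d\Big]y+O\Big(\epsilon+\frac{\|r\|_{H^1}}{\epsilon}\Big).\tag{14}
$$
The bracket equals $\Xi$.

The $bc$ term has a simple origin. The filter drives energy from the wings of the pulse toward its center. The modulator absorbs more from the outer wing, whose frequency points inward, and so shifts the mean frequency outward. The filter also acts on the current that the modulator drives across the pulse, and this adds a force of the same sign.

We next turn to the continuous spectrum. By (14) we must show that $r$ is $o(\epsilon)$ on average, although the gain amplifies it and the noise feeds it. The mechanism is that dispersion carries $r$ into the absorbing region much faster than it is amplified. The idea of quantifying such enhanced damping by the RAGE theorem is due to Constantin, Kiselev, Ryzhik and Zlatoš [12]. Put $\|r\|_*^2=\|r\|_{H^2}^2+\|zr\|_{H^1}^2$, and let $\nabla$ be the $L^2(dx)$ gradient with respect to $\Psi$.

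**Lemma.** *There is a constant $C_0\geq1$, depending only on $\mathcal K$, with the following property. For all $A,K$ and all sufficiently small $\epsilon$, there is a smooth functional $\mathcal E(\Psi)$ on the tube, with bounded second derivative in $H^1$, such that*
$$
C_0^{-1}\|r\|_{H^1}^2\le\mathcal E\le C_0\|r\|^2_{H^1},\qquad\|\nabla\mathcal E\|\le C_0\|r\|_*,
$$
*and, along the noise-free flow,*
$$
\mathcal E_t\le-\epsilon K\mathcal E-\epsilon\|r\|_*^2/C_0+C_A\epsilon^3 .\tag{15}
$$
*The constant $C_A$ does not depend on $K$.*

*Proof.* Equations (10)–(12) and $f_t=O(\epsilon)$ give
$$
r_t=\eta^2\mathcal Ar+(\mathcal M+\epsilon\mathcal D)r+\rho,\qquad\|\rho\|_{H^1}\le C_A\epsilon^2 .
$$
On $\mathcal H$ the form $E=\langle Lr,r\rangle$ is equivalent to $\|r\|_{H^1}^2$ [10], and it is conserved by $e^{\tau\mathcal A}$. Integration by parts gives
$$
\langle Lr,r_{zz}\rangle\le-\|r_{zz}\|^2+O(\|r\|_{H^1}^2),\qquad\langle Lr,z^2r\rangle\ge\|zr\|_{H^1}^2-O(\|r\|^2).
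$$
The term with $d$ contributes $O(\epsilon^2\|r\|_*^2)$ to $E_t$. Every other term of $\mathcal M+\epsilon\mathcal D$ contributes $O(\epsilon\|r\|_{H^1}\|r\|_*)$. Hence
$$
E_t\le-2\epsilon\|r\|_*^2/C_0+C_A\epsilon^3 .\tag{16}
$$

The generator $\mathcal A$ has no eigenvalues on the complexification of $\mathcal H$. To see this, let $U=S\partial_zS^{-1}$ and use the identity [13,14]
$$
U^2L_+L_-=(1-\partial_z^2)^2U^2 .
$$
If $(v_1,v_2)$ is an eigenvector with eigenvalue $i\omega$, then $L_+L_-v_2=\omega^2v_2$. So $U^2v_2$ is a square-integrable eigenfunction of $(1-\partial_z^2)^2$, and must vanish. Thus $v_2\in\mathrm{span}(S,zS)$, and orthogonality forces $v_2=0$. Then $L_+v_1=0$, and orthogonality forces $v_1=0$.

The unit ball of $\|\cdot\|_*$ is compact in $H^1$. There are therefore a constant $C_K$ and a projection $\Pi$ onto finitely many Hermite functions such that
$$
2KE\le\|r\|_*^2/(2C_0)+C_K\|\Pi r\|^2 .
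$$
The RAGE theorem [15] states that the time average of a compact operator, conjugated by a unitary group whose generator has no eigenvalues, tends to zero in norm. So for some $\tau_0$,
$$
\frac{C_K}{\tau_0}\int_0^{\tau_0}\|\Pi e^{\tau\mathcal A}r\|^2d\tau\le\frac{\|r\|_{H^1}^2}{2C_0},\qquad r\in\mathcal H .
$$
Define
$$
B(r)=C_K\int_0^{\tau_0}(1-\tau/\tau_0)\|\Pi e^{\tau\mathcal A}r\|^2d\tau,\qquad\mathcal E=E+\epsilon\eta^{-2}B .
$$
The derivative of $B$ along $\mathcal A$ is the above time average minus $C_K\|\Pi r\|^2$. It is therefore at most $\|r\|_*^2/C_0-2KE$.

The adjoint of $e^{\tau\mathcal A}$ preserves Schwartz functions, so $B$ is an integral of squared pairings of $r$ with such functions. Consequently the other terms in $(\epsilon\eta^{-2}B)_t$ are $O(\epsilon^4)$ at fixed $K$. For small $\epsilon$ we have $E\le\mathcal E\le2E$, and (16) gives (15).

A variation $\delta\Psi$ changes the parameters by $O(\|\delta\Psi\|)$. It changes $r$ by the rescaled $\delta\Psi$, by Schwartz functions, and by multiples of $\Lambda r,r_z,ir,izr$, with all coefficients of that size. Pairing with $Lr$ gives the gradient bound.

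Finally, the part $\|r\|^2_{H^1}$ of $E$ can be written in the variable $x$, where it is a quadratic form in $\Psi$ minus a smooth profile, with coefficients smooth in the parameters. In the other terms the translations and dilations act on Schwartz functions. This proves the smoothness claim. ∎

We now restore the noise. Put $R=\mathcal E/\epsilon^2$ and $\lambda=C_0^{-3}$. By (2), the Itô correction to $dR/ds$ is bounded. The martingale part $M$ of $R$ satisfies $d\langle M\rangle\le\theta C_0^2\epsilon^{-2}\|r\|_*^2ds/2$. The middle term of (15) dominates this variation, so inside the tube
$$
dR\le(C_A-KR)\,ds+dM-\frac{\lambda}{2\theta}\,d\langle M\rangle .\tag{17}
$$
Suppose that initially $\|r\|_{H^1}\le A_0\epsilon$, with $A_0\ge1$. For $K\ge C_A$ the drift of $e^{\lambda R/\theta}$ is at most $(\lambda C_A/\theta)e^{\lambda/\theta}$. The probability that $\|r\|_{H^1}$ reaches $A\epsilon$ before $s$, while $u\in\mathcal K$, is therefore at most
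$$
\Big(1+\frac{\lambda C_As}{\theta}\Big)\exp\Big[-\frac{\lambda}{\theta}\Big(\frac{A^2}{C_0}-C_0A_0^2\Big)\Big].\tag{18}
$$
Integrating (17) up to $s$ or to the exit from the tube, the exponential martingale inequality also gives
$$
\mathrm{Prob}\Big(K\!\int\! R\,ds\ge C_0A_0^2+C_As+\kappa\Big)\le e^{-\lambda\kappa/\theta}.\tag{19}
$$
Fix $s$ and any level $\ell$. First choose $A$ so large that (18) is below $e^{-\ell/\theta}$. Then take $\kappa=\ell/\lambda$ and choose $K$ large. Outside an event of probability $2e^{-\ell/\theta}$, the integral of the error in (14) is then as small as we wish.

Use the coordinates $(\eta,y,p/\sqrt\eta)$. Their Itô corrections vanish in the limit (2). The martingale parts of $\eta$ and $y$ have variation $O(\epsilon^2\theta)$. The orthogonality condition with $iS_z$ gives
$$
\nabla\beta=-i\eta e^{i\Theta}S_z+O(\epsilon),\qquad\|\nabla\beta\|^2=2\eta/3+O(\epsilon).
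$$
The convergence to white noise in (2) is uniform on compact subsets of $L^2$. Hence the martingale part of $p/\sqrt\eta$ has variation $\theta[1/3+o(1)]ds$. By Lévy's theorem it equals $\sqrt{\theta/3}\,W$, with $W$ a Brownian motion, plus a martingale of variation $o(\theta)$. Martingales of variation $o(\theta)$ exceed a fixed bound only with probability less than $e^{-\ell/\theta}$.

Let $\hat u$ solve (3) with $h=\sqrt{\theta\eta/3}\,W'$ and the same initial point, the coefficients being cut off away from $\mathcal K$. Gronwall's inequality shows that $u$ and $\hat u$ stay arbitrarily close until $u$ leaves $\mathcal K$, outside an event of probability $O(e^{-\ell/\theta})$.

In our coordinates the noise is additive, so $\hat u$ is a Lipschitz function of its initial point and of $\sqrt\theta\,W$. By Schilder's theorem [16] it obeys the large-deviation principle with action (5). Since $\ell$ is arbitrary, *the same holds for $u$ up to its exit from $\mathcal K$, on any fixed interval of $s$, uniformly over initial states with $\|r\|_{H^1}\le A_0\epsilon$.*

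*Proof of Theorem 1.* Along (3) the amplitude never exceeds $\eta_s$. While $\eta\ge Q_0/2$, the system (6) is linear with bounded coefficients. At fixed $s$, the action needed to make $|y|+|p|$ large therefore tends to infinity, and we may restrict to a compact $\mathcal K$.

Below $\eta_u$ we have $g<0$ for every $y$, and $\eta$ falls past $Q_0$ in a finite distance at no cost. So paths ending above $\eta_u$ never approach $Q_0$. Likewise, the cost of reaching any level below $\eta_u$ tends to $F_{\rm col}$ as $s\to\infty$. Since $Q=\eta+O(\epsilon^2)$ in the tube, both statements follow. ∎

*Proof of Theorem 2.* We adapt the Freidlin–Wentzell argument [16], using two facts about (3).

First, suppose $\inf_{\mathcal G}V<\ell$ for an open set $\mathcal G$. Then a control of finite duration and action below $\ell$ brings a whole small ball about $u_s$ into $\mathcal G$. Indeed, take a nearly optimal path and discard its remote past. The resulting error does not grow while the path is near $u_s$, where the flow contracts in a suitable norm. Continuous dependence covers the remaining finite interval.

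Second, consider paths that stay in $\overline{\mathcal O}$ for a duration at least $s_1$ and end in a closed set $\mathcal C$. As $s_1\to\infty$, the lower limit of their least action is at least $\inf_{\mathcal C}V$. Indeed, a sequence of such paths with bounded action has a subsequence converging to a path on $(-\infty,0]$, with no increase of action. The control of the limit is square integrable and $\overline{\mathcal O}$ is a compact subset of the basin, so the limit path starts from $u_s$.

By (18), we can choose $A$ so that $\|r\|_{H^1}\le A\epsilon$ up to $t_{\mathcal O}$ or to $s=e^{(V_++\delta)/\theta}$, except with probability $e^{-\ell/\theta}$, for any prescribed $\ell$. The Markov property of $\Psi$ then lets us restart the large-deviation bounds at any moment, with this $A$ as the new $A_0$.

Restarting at $T-s_1/\epsilon$ and using the second fact gives the upper bound for $u(T)$. The same argument with $\mathcal C=\partial\mathcal O$ bounds the probability of exit during any unit interval of $s$ by $e^{-(V_--\delta/2)/\theta}$. For the initial intervals this follows directly from the definition of $V$. Summing gives the lower bound on $t_{\mathcal O}$.

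From any point of $\overline{\mathcal O}$, free motion followed by the control of the first fact leaves $\overline{\mathcal O}$ within a fixed duration. Each interval of that length therefore has conditional exit probability at least $e^{-(V_++\delta/2)/\theta}$. This gives the upper bound on $t_{\mathcal O}$.

Finally, linear stability makes $V$ bounded below by a positive constant outside any ball about $u_s$. By the bounds already proved, $u$ is near $u_s$ at $T-s_1/\epsilon$ with probability tending to one. The first fact then gives the lower bound for $u(T)$, because a path with action below $V_-$ stays in $\mathcal O$. ∎

*Proof of the Corollary.* (i) By linear stability, a path of action $O(Y^2)$ stays within $O(Y)$ of $u_s$, and $(y,q)$ is $O(Y)$ in $L^2(ds)$. Freezing $\eta=\eta_s$ in (6) therefore changes the endpoint by $O(Y^2)$. For $y''+\Gamma y'+ky=2h$, the least value of $\int(2h)^2$ needed to reach $Y$ is $2\Gamma kY^2$. Taking $\Gamma=4a$ and $k=\nu\gamma\mu+\mu_s^2$ gives (7).

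(ii) Put $\sigma=cs$, $X=\sqrt c\,y$, $q=\sqrt c\,\tilde q$, $h=\sqrt c\,\tilde h$ and $\mu=c\tilde\mu$. The action keeps its form, and the equations become
$$
X_\sigma=\tilde q-\tfrac32\tilde\mu X,\qquad c\,\eta_\sigma=2\eta\left(a-\tfrac13b\eta^2-X^2-\tfrac14c\tilde\mu\right),
$$
$$
c\,\tilde q_\sigma=-(\gamma-\tfrac12c\tilde\mu)\tilde q+\left[(\tfrac32-\nu)\gamma\tilde\mu-\tfrac74c\tilde\mu^2\right]X+2\tilde h .
$$
Take paths of bounded action, stopped when $\eta$ reaches $Q$ or $|X|$ reaches $\sqrt a$. For the timing tail, stop them at the prescribed value of $|X|$ instead. In either case $X$ is bounded and $\eta$ is bounded away from zero.

The last equation bounds $\tilde q$ locally in $L^2$, so $X$ is equicontinuous. Along a subsequence, $X$ and $\eta$ converge locally uniformly and $\tilde q,\tilde h$ converge weakly. The limit satisfies
$$
b\eta^2/3=a-X^2,\qquad X_\sigma=-\nu\tilde\mu X+2\tilde h/\gamma ,
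$$
and $X\to0$ in the remote past. Its action density obeys
$$
\frac{3\gamma^2}{8\eta}(X_\sigma+\nu\tilde\mu X)^2\ \ge\ \frac{3\nu\gamma^2\tilde\mu}{2\eta}XX_\sigma=\frac{d}{d\sigma}\Big[\frac{8\pi^2\nu}{81}b^3(\eta_0^3-\eta^3)\Big],
$$
with equality for $X_\sigma=\nu\tilde\mu X$. This proves the lower bounds in (8). For the upper bounds, use compactly supported approximations to this optimal control, carried slightly past the target, and pass to the limit in the same way.

For the lifetime take
$$
\mathcal O=\{Q<\eta<2\eta_0,\ |X|<X_1,\ |q|<q_1\},\qquad a-bQ^2/3<X_1^2<a .
$$
For large $q_1$ and small $c$, exit through any face other than $\eta=Q$ is impossible or more costly. Thus $V_\pm$ both tend to the first limit in (8).

It remains to check that $\overline{\mathcal O}$ lies in the basin. With $h=0$, the initial layer changes $X$ by $O(\sqrt c)$. The limit equation then makes $X$, $\tilde q$ and $\eta-\eta_s$ small within a bounded range of $\sigma$. From there on, $\max\{|X|,\,2|\tilde q|/[(3-\nu)\tilde\mu(\eta_s)]\}$ decreases exponentially, and $\eta\to\eta_s$.

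(iii) Put $\Delta=\mu_u-\mu_s=4\sqrt{a^2-\pi^2bc/9}$. The amplitude equation reads
$$
\mu'=(\mu-\mu_s)(\mu-\mu_u)+4c\mu y^2 .
$$
Reaching $\mu_u$ therefore requires $\int y^2ds\ge\Delta/(4c\mu_u)$. Until then, the coefficients of (6) are within $O(\Delta)$ of those of the oscillator with $\Gamma=4a$ and $k=4a^2(1+\nu)$.

Since $\Gamma^2\ge2k$, we have $|k-\omega^2+i\Gamma\omega|\ge k$ for all real $\omega$. Hence $\int(2h)^2\ge k^2[1-O(\Delta)]\int y^2$, and
$$
I\ge\frac{3k^2\Delta}{64\,a\,c\,\eta_s}\,[1-O(\Delta)],
$$
which is the lower bound in (9). A constant control of size $O(\sqrt\Delta)$, applied over a fixed duration $s_1$, attains it up to a relative error $O(1/s_1)+o(1)$, because the first term of $\mu'$ is only $O(\Delta^2)$. Letting $s_1\to\infty$ completes the proof. ∎

To summarize, the energy–timing distribution and the loss probability of a controlled soliton follow from the field equation, with the action (3)–(5) in place of the first-order one. Weak amplitude modulation retimes the pulse about eight times less effectively than first-order theory predicts. A phase modulator with $d=(\pi^2-7)bc/3$ makes $\nu=1$ and recovers the loss.

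The results concern exponents in the limit (2), with the limits of the Corollary taken afterwards. They do not give prefactors, and they do not cover the line without filters and amplitude modulators. Outside the three explicit cases, the exponents require solving the three-dimensional variational problem (3)–(5).

---

[1] J. P. Gordon and H. A. Haus, Opt. Lett. **11**, 665 (1986).

[2] A. Mecozzi, J. D. Moores, H. A. Haus and Y. Lai, J. Opt. Soc. Am. B **9**, 1350 (1992).

[3] G. Falkovich, I. Kolokolov, V. Lebedev and S. Turitsyn, Phys. Rev. E **63**, 025601(R) (2001). Our comparisons use the equations in arXiv:nlin/0004001.

[4] G. Falkovich, I. Kolokolov, V. Lebedev, V. Mezentsev and S. Turitsyn, Physica D **195**, 1 (2004).

[5] S. A. Derevyanko, S. K. Turitsyn and D. A. Yakushev, J. Opt. Soc. Am. B **22**, 743 (2005).

[6] R. O. Moore, G. Biondini and W. L. Kath, SIAM Rev. **50**, 523 (2008).

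[7] A. Debussche and E. Gautier, Ann. Appl. Probab. **18**, 178 (2008).

[8] N. R. Pereira and L. Stenflo, Phys. Fluids **20**, 1733 (1977).

[9] N. G. Usechak and G. P. Agrawal, Opt. Express **13**, 2075 (2005).

[10] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).

[11] C. Muñoz, arXiv:1202.5807.

[12] P. Constantin, A. Kiselev, L. Ryzhik and A. Zlatoš, Ann. Math. **168**, 643 (2008).

[13] S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, SIAM J. Math. Anal. **39**, 1070 (2007).

[14] Y. Martel, Probab. Math. Phys. **3**, 839 (2022).

[15] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Sec. 5.4.

[16] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed. (Springer, 2012), Chaps. 3 and 4.
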